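\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{font=\upshape, label=(\alph*)}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Lagrange spectra of spheres of large dimension]{A sharp threshold in the Lagrange spectra of spheres of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rational approximation on the unit sphere $S^n$ as $n\to\infty$ and find a sharp threshold at $\rho_n=\sqrt{n/2\pi e}$. Every positive number up to $(1-o(1))\rho_n$ is the approximation constant of a set of points of Hausdorff dimension $(1-o(1))n$. The points with approximation constant at least $(1+\epsilon)\rho_n$ have dimension at most $(1-c_\epsilon)n$. We also deduce that Hall's ray in the Lagrange spectrum of $S^n$ begins at less than six times the bottom of the spectrum.
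\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Say that $p\in\ZZ^{n+1}$ is \emph{Pythagorean} if its Euclidean length is a positive integer. Given a half-line from the origin, measure the distance to it from each Pythagorean point. We call the lower limit of these distances the \emph{margin} of the half-line. Which numbers are margins, and how many half-lines have a given margin?

For the analogous problem in the hexagonal plane lattice, Cha, Chapman, Gelb and Weiss \cite{CCGW} found all the largest margins, down to their first accumulation point. Similar lists exist for $\ZZ^2$ and $\ZZ^3$. They depend on continued fractions, or on substitutes for them that are special to low dimension. We consider large $n$, where our results include the following.

\begin{theorem}\label{ThmIntro}
For all large $n$, every number in $(0,\,0.24\sqrt n\,]$ is a margin, and no margin exceeds $\sqrt{2n}$.
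\end{theorem}

\subsection{Intrinsic Diophantine approximation}
Let $S^n\subset\RR^{n+1}$ be the unit sphere with the Euclidean metric. The \emph{approximation constant} of an irrational point $\alpha\in S^n$ is
\[
\delta(\alpha)=\liminf_{q\to\infty}\ q\,\lvert \alpha-p/q\rvert,
\]
where $p/q$ runs over the rational points of $S^n$ in lowest terms. It equals the margin of the half-line through $\alpha$. The \emph{Lagrange spectrum} of the sphere is
\[
\LLL(S^n)=\{1/\delta(\alpha)\mid \delta(\alpha)>0\}.
\]
Its infimum is the \emph{Hurwitz constant}, and a half-line contained in it is a \emph{Hall ray}.

For the classical spectrum of $\RR$, the theorems of Hurwitz and Markoff describe the bottom, those of Hall and Freiman describe the ray (see \cite{CF}), and Moreira's theorem \cite{Mor} describes the growth of dimension in between. We ask where the bottom, the ray and the growth of dimension are located for $S^n$.

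\subsection{Main theorem}
Put
\[
\rho=\rho_n=\sqrt{\frac{n}{2\pi e}}=(0.24197\dots)\sqrt n .
\]

\begin{theorem}[Main Theorem]\label{ThmMain}
There is an absolute constant $C$, and for each $\epsilon>0$ there is $c_\epsilon>0$, such that the following hold for all large $n$.
\begin{enumerate}
\item If $0<\delta\le(1-C\frac{\log n}{n})\rho_n$, then
\[
\dim_H\{\alpha\in S^n\mid\delta(\alpha)=\delta\}\ge n-\frac{Cn}{\log n}.
\]
\item If $n$ is large in terms of $\epsilon$, then
\[
\dim_H\{\alpha\in S^n\mid\delta(\alpha)\ge(1+\epsilon)\rho_n\}\le(1-c_\epsilon)\,n .
\]
\end{enumerate}
\end{theorem}

On the way to (b) we obtain the bound $\delta(\alpha)\le\sqrt{2n}$ (Corollary~\ref{CorUpper}). Together with (a), it gives Theorem~\ref{ThmIntro} and the next statement.

\begin{corollary}\label{CorSpectrum}
For all large $n$,
\[
\Bigl[(1+o(1))\sqrt{2\pi e/n},\ \infty\Bigr)\subset\LLL(S^n)\subset\Bigl[1/\sqrt{2n},\ \infty\Bigr).
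\]
In particular, all isolated points and all gaps of $\LLL(S^n)$ lie below six times the Hurwitz constant.
\end{corollary}

\subsection{Literature review}
The discrete part of $\LLL(S^1)$ was found by Kopetzky \cite{Kop} and by Cha and Kim \cite{CK1}. Other conics are treated in \cite{CCGW} and by O'Dorney \cite{OD}; see \cite{CK3} for the related spectra of Hecke groups. In \cite{CK2}, Cha and Kim reduce $\LLL(S^2)$ to A.~Schmidt's complex spectrum, and remark that they do not know how to apply such a method for $n\ge3$.

For general $n$, Kleinbock and Merrill \cite{KM} proved that $\delta$ is bounded on $S^n$ and that $\{\delta>0\}$ has full dimension. The theory was extended to quadrics in \cite{FKMS}. Explicit bounds for $\delta$ are due to Moshchevitin \cite{Mos} and Gaudron \cite{Gau}. They come from general theorems on small zeros of quadratic forms and grow at least exponentially with $n$.

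The closest precedent for part (a) is the theorem of Parkkonen and Paulin \cite{PP} that Hall rays exist in cusped negatively curved manifolds of finite volume and dimension at least three. For surfaces see \cite{AMU}, and for simultaneous approximation in the plane see \cite{CWZ}. The ray in \cite{PP} starts at a depth in the cusp that does not depend on the dimension, and it is constructed from a family of disjoint horoballs. In (a) we must avoid horoballs that have been enlarged by a distance $\frac12\log n+O(1)$, and these overlap heavily.

\subsection{Comparison with lattice packings}
Asymptotically, $\rho_n$ is the radius of a ball of volume one in $\RR^n$, which is the minimal length guaranteed by the Minkowski--Hlawka theorem. We do not know whether the set in Theorem~\ref{ThmMain}(b) is empty, and so we leave a constant factor undetermined in Corollary~\ref{CorSpectrum}. That question contains a packing problem.

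Indeed, let $K$ be a positive definite integral lattice of rank $n$ and determinant $2$. Gluing $K$ to the anisotropic plane $x^2-2y^2$ gives the odd unimodular lattice of signature $(n+1,1)$. Every nonzero isotropic vector projects to a nonzero vector of the dual $K^*$. By Lemma~\ref{LemDani} below, an isotropic line of the real plane defines a point $\alpha$ for which $\delta(\alpha)$ is at least the minimal length of $K^*$. So emptiness in (b) would force all these lattices $K^*$ to have packing density at most $2^{-n+o(n)}$. As far as we know, this is open.

\subsection{Methods and structure of the paper}
In \S\ref{SecPrelim} we pass to hyperbolic space and count lattice points in balls of radius comparable to $\sqrt n$. We use the polynomial method of Regev and Stephens-Davidowitz \cite{RS} and a heat flow argument modeled on that of Otto and Villani \cite{OV}. In \S\ref{SecIsotropic} we produce many isotropic vectors of small height by the circle method.

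Part (a) is proved in \S\ref{SecHall} and part (b) in \S\ref{SecBeyond}. Each proof uses a function that contracts under spherical averaging, an idea due to Eskin, Margulis and Mozes \cite{EMM} and applied to dimension bounds in \cite{KKLM}. Our functions have to be accurate up to factors $e^{o(n)}$, since an exponential loss would move the threshold. For (b), the logarithm of the function must also be coarsely Lipschitz uniformly in $n$, so that concentration of measure applies.

Throughout, $n$ is large in terms of all parameters fixed so far. Implied constants may depend on these parameters, but not on $n$, on $\delta$, or on a point of hyperbolic space. In the expression $O(n/A^3)$ the constant is absolute.

\section{Hyperbolic space and lattice points}\label{SecPrelim}
\subsection{Preliminary definitions}
Let $d=n+2$. Equip $V=\RR^{n+1}\times\RR$ with the form $Q(p,q)=\lvert p\rvert^2-q^2$ and its bilinear pairing $\langle\cdot,\cdot\rangle$. Let $\HH=\{Q=-1,\ q>0\}$ be hyperbolic $(n+1)$-space, with distance $\dd$ and boundary $S^n$. For $x\in\HH$ and $v\in V$ write
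\[
h_x(v)=-\langle v,x\rangle,\qquad v=v_++h_x(v)x,\qquad \lvert v_+\rvert^2=Q(v)+h_x(v)^2 .
\]
We call $h_x(v)$ the \emph{height} of $v$ at $x$. For a unit vector $\theta\perp x$ put $\exp_x(t\theta)=x\cosh t+\theta\sinh t$. The uniform probability measure on these vectors $\theta$ is $\sigma$.

Let $\CCC$ be the set of primitive integral $(p,q)$ with $Q=0$ and $q>0$, and let
\[
m(x)=\min_{v\in\CCC}h_x(v).
\]
The functions $\log h_x(v)$, for $v\in\CCC$, and $\log m(x)$ are $1$-Lipschitz in $x$. The group $\Gamma$ of integral isometries preserving $\HH$ has finite covolume, and $\{m\ge1\}$ is compact modulo $\Gamma$.

\begin{lemma}\label{LemDani}
If $x_t$ is a geodesic ray ending at an irrational $\alpha\in S^n$, then $\delta(\alpha)=\liminf_{t\to\infty}m(x_t)$. If $\alpha$ is rational, then $m(x_t)\to0$.
\end{lemma}
\begin{proof}
This is the usual correspondence (cf.~\cite{KM}). Rays with the same endpoint are asymptotic, so take $x_t=(\alpha\sinh t,\cosh t)$. With $s=\lvert\alpha-p/q\rvert$,
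\[
h_{x_t}(p,q)=qe^{-t}(1-s^2/4)+qe^ts^2/4 .
\]
For $0<s<2$ the minimum is $qs\sqrt{1-s^2/4}$, attained at a time that tends to infinity as $s\to0$. Conversely, if the height stays bounded as $t\to\infty$ then $s\to0$, and hence $q\to\infty$ when $\alpha$ is irrational.
\end{proof}

Let $\omega_k$ be the volume of the unit ball in $\RR^k$. By Stirling's formula, $\omega_k\rho^n$ lies between two fixed powers of $n$ when $\lvert k-n\rvert\le2$.

\subsection{Theta series}
Let $\Lambda$ be the lattice of integral vectors of $V$ on which $Q$ is even. It contains $\CCC$ and has index $4$ in its dual $\Lambda^*$. For $\lambda>0$ define a Euclidean norm on $V$ by
\[
\|v\|_{x,\lambda}^2=\lvert v_+\rvert^2+\lambda^2h_x(v)^2 .
\]
In this norm $\Lambda$ has covolume $2\lambda$, and its Euclidean dual is isometric to $\Lambda^*$ with the norm $\|\cdot\|_{x,1/\lambda}$. Put
\[
B(y)=(1-e^{-\pi y/2})^{-1}.
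\]

\begin{lemma}[cf.~\cite{RS}]\label{LemTheta}
Let $y>0$.
\begin{enumerate}
\item If $K$ is a positive definite integral lattice of rank $N$, then we have $\sum_{v\in K}e^{-\pi y\lvert v\rvert^2}\le B(y)^{N+1}$.
\item If $m(x)>1$, then
$\sum_{v\in\Lambda\setminus0}e^{-\pi y\|v\|_{x,1}^2}\le(d+2)^2\bigl(B(y)^{d+3}-1\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a set of vectors in a quadratic space of dimension $N$. Suppose that all pairings within $S$ are integers in $[-k,k]$, and that $\langle v,w\rangle\ne\langle v,v\rangle$ for $v\neq w$. For $v\in S$ consider the polynomial $\prod_j(\langle v,X\rangle-j)$, where $j\neq\langle v,v\rangle$ runs over the integers in $[-k,k]$. It has degree $2k$ and vanishes at every point of $S$ except $v$. Hence $\#S\le\binom{N+2k}{2k}$. Applying this to the vectors of squared length $k$ and summing the binomial series gives (a).

In (b), every nonzero vector has $\|v\|_{x,1}^2\ge1$. Divide the vectors with $k\le\|v\|_{x,1}^2<k+1$ into $(2k+1)(2k+2)$ classes according to $Q(v)$ and $\lfloor h_x(v)\rfloor$. Since $m(x)>1$, two distinct vectors of one class do not have an isotropic difference. So the bound above applies to each class. There are therefore at most $(d+2)^2\binom{d+2+2k}{2k}$ such vectors, and (b) follows.
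\end{proof}

We shall use two consequences of Poisson summation. The Gaussian mass of a translate of a lattice is at most that of the lattice. Shrinking one direction by a factor $\lambda\ge1$ multiplies the Gaussian mass by at most $\lambda$.

Fix $\lambda$, assume $m(x)>1$, and write $\|\cdot\|=\|\cdot\|_{x,\lambda}$. Put
\[
f_y(\xi)=2\lambda y^{-d/2}\sum_{u\in\Lambda}e^{-\pi\|u-\xi\|^2/y},
\qquad
\Theta(y)=\sum_{v\in\Lambda^*}e^{-\pi y\|v\|^2_{x,1/\lambda}}.
\]
Then $f_y$ is a probability density for the normalized Haar measure on $V/\Lambda$, and
\[
\partial_yf_y=\tfrac1{4\pi}\Delta f_y,\qquad f_y*f_y=f_{2y},\qquad f_y\le\Theta(y),\qquad \textstyle\int f_y^2=\Theta(2y).
\]
Lemma~\ref{LemTheta}, the two facts above and the inclusion $4\Lambda^*\subset\Lambda$ give
\begin{equation}\label{EqTheta}
\Theta(y)\le O(n^2)B(y)^{d+3},\qquad \Theta(y)\le1+(d+2)^2\bigl(B(cy)^{d+3}-1\bigr),
\end{equation}
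with $c=c(\lambda)>0$. Taking $y=2\pi r^2/n$, we get for all $\xi\in V$ and $r>0$ that
\begin{equation}\label{EqBall}
\#\{u\in\Lambda\mid\|u-\xi\|\le r\}\le O(n^2)\,(r/\rho)^d\,B(2\pi r^2/n)^{d+3}.
\end{equation}
Also, for each $\beta>0$ there is $\kappa>0$ such that
\begin{equation}\label{EqSmallBall}
\#\{u\in\Lambda\mid\|u-\xi\|_{x,1}^2\le2\kappa n\}\le e^{\beta n}.
\end{equation}
Indeed, the left side is at most $O(n^2)e^{2\pi y\kappa n}B(y)^{d+3}$, and we may take $y$ large and then $\kappa$ small.

\subsection{Lower bounds for lattice points}
\begin{proposition}\label{PropCover}
Fix $\lambda$ and let $m(x)>1$. The following hold in the norm $\|\cdot\|_{x,\lambda}$.
\begin{enumerate}
\item Every ball of radius $0.95\sqrt n$ meets $\Lambda$.
\item If $A$ is fixed and exceeds an absolute constant, then every ball of radius $r=A\sqrt n$ contains at least $(r/\rho)^ne^{-O(n/A^3)}$ points of $\Lambda$.
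\end{enumerate}
\end{proposition}
\begin{proof}
Let $D(y)=\int f_y\log f_y$. Then $0\le D(y)\le\log\Theta(2y)$ and $D'=-\frac1{4\pi}\int\|\nabla f_y\|^2/f_y$. For a $1$-Lipschitz function $\phi$ on $V/\Lambda$, integration by parts and the Cauchy--Schwarz inequality give $\lvert\partial_y\int\phi f_y\rvert\le\sqrt{-D'/4\pi}$. Integrate this over the intervals $[y+j,y+j+1]$. For fixed $y\ge1$ we obtain
\begin{equation}\label{EqTransport}
\Bigl\lvert\int\phi f_y-\int\phi\Bigr\rvert\le\frac1{\sqrt{4\pi}}\sum_{j\ge0}\sqrt{\log\Theta(2y+2j)}\le0.365\,e^{-\pi y/2}\sqrt n .
\end{equation}
Here we used the first bound of \eqref{EqTheta} for $j$ up to a large multiple of $\log n$, and the second for the remaining $j$. The constant comes from $\log B(2y)\le e^{-\pi y}/(1-e^{-\pi})$ and
\[
\bigl(4\pi(1-e^{-\pi})\bigr)^{-1/2}(1-e^{-\pi/2})^{-1}=0.3640\dots.
\]

For (a), let $\phi$ be the distance to $\Lambda$. Since $\int\phi f_1\le\sqrt{d/2\pi}$, \eqref{EqTransport} gives $\int\phi<0.475\sqrt n$. Now average $\phi(\xi)\le\phi(\eta)+\phi(\xi-\eta)$ over $\eta$.

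For (b), let $g=\log f_y$, and let $C$ denote absolute constants. By (a) and \eqref{EqTheta}, $\lvert g\rvert\le Cyn$. Since $g(\xi)+\pi\|\xi\|^2/y$ is convex on $V$, it follows that $\|\nabla g\|\le Cy\sqrt n$. Jensen's inequality and two applications of \eqref{EqTransport} give
\[
\log f_{2y}(\xi)\ge\int g(\xi-\eta)f_y(\eta)\,d\eta\ge D(y)-Cye^{-\pi y/2}n\ge-Cye^{-\pi y/2}n .
\]
Put $s=A^{-3}$, $r_0=r/(1+s)$ and $y=2\pi r_0^2/n$. For large $A$, the last bound and \eqref{EqTheta} show that $\lvert\log f_{y'}\rvert\le n/A^7$ for $y'=y$ and $y'=(1\pm s)^2y$.

Compare $f_y(\xi)$ termwise with $f_{(1\pm s)^2y}(\xi)$. The points $u$ with $\|u-\xi\|/r_0$ outside $[1-s,1+s]$ contribute $O(e^{-ns^2/2+n/A^7})$ to $f_y(\xi)$, which is less than half of it. Every other point lies in the ball of radius $r$ about $\xi$ and contributes at most $(r/\rho)^{-n}e^{O(n/A^3)}$. This proves (b).
\end{proof}

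\section{Isotropic vectors of small height}\label{SecIsotropic}
We shall find a vector $u\in\Lambda$ with $Q(u)<0$ and add to it vectors $Y\perp u$ with $Q(Y)=-Q(u)$. The advantage is that the equation for $Y$ is centered at the origin, so that short dual vectors contribute positively in the circle method.

\subsection{Representation numbers}
\begin{proposition}\label{PropRep}
Let $K$ be an even positive definite lattice of rank $N=n+1$ with $\det K\le N^2$. If $M$ is even and $N\le M\le N^2$, then $K$ has at least $n^{-O(1)}(\sqrt M/\rho)^n$ vectors of squared length $M$.
\end{proposition}
\begin{proof}
Let $\vartheta(z)=\sum_{Y\in K}e^{-\pi z\lvert Y\rvert^2}$. Put $y=N/2\pi M\le1/2\pi$ and $P=y^{-N/2}e^{N/2}$. The number in question is $\int_{-1/2}^{1/2}\vartheta(z)e^{\pi Mz}\,ds$, where $z=y+is$.

Suppose first that $\lvert s\rvert>y$. Move $\tau=iz$ to the standard fundamental domain of $\mathrm{SL}_2(\ZZ)$, where its imaginary part is $y^*=y/\lvert a\tau+b\rvert^2\ge\sqrt3/2$. Then $a\ne0$, so $\lvert a\tau+b\rvert^2\ge2y^2$ and $yy^*\le1/2$. The theta series of the cosets of $K$ in $K^*$ transform with weight $N/2$ under a unitary representation. Hence Lemma~\ref{LemTheta}(a) gives
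\[
y^{N/2}\lvert\vartheta(z)\rvert\le\sqrt{\det K}\,(yy^*)^{N/4}B(y^*)^{N+1}.
\]
If $y^*\ge3/2$, then $(yy^*)^{1/4}B(y^*)\le2^{-1/4}B(3/2)<0.93$. Otherwise it is at most $(3/4\pi)^{1/4}B(\sqrt3/2)<0.95$. So this range contributes $O(N\,0.95^NP)$.

By Poisson summation, the range $\lvert s\rvert\le y$ contributes $(\det K)^{-1/2}\sum_{v\in K^*}I(v)$, where
\[
I(v)=\int_{-y}^{y}z^{-N/2}e^{\pi Mz-\pi\lvert v\rvert^2/z}\,ds .
\]
Here $\Re(1/z)\ge\pi$, so $I(v)\ge-Pe^{-\pi^2\lvert v\rvert^2}$. Extending the integral to $\RR$ changes it by $O(2^{-N/4}P)$ and produces
\[
I_0\,\Gamma(\nu+1)(2/w)^\nu J_\nu(w),\qquad I_0=\frac{2\pi(\pi M)^\nu}{\Gamma(\nu+1)}\asymp\frac{Py}{\sqrt N},
\]
with $\nu=N/2-1$ and $w=2\pi\sqrt M\lvert v\rvert$. For $v=0$ the value is $I_0$. The Bessel function $J_\nu$ is positive on $(0,\nu]$ and $\lvert J_\nu\rvert\le1$. So we also have $I(v)\ge-N^{O(1)}P(2/e)^{N/2}$. A weighted geometric mean of the two lower bounds is
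\[
I(v)\ge-N^{O(1)}P\,(2/e)^{(1-2/\pi)N/2}\,e^{-2\pi\lvert v\rvert^2}.
\]
Now $\sum_{v\in K^*}e^{-2\pi\lvert v\rvert^2}\le N^2B(2)^{N+1}$ and $(2/e)^{(1-2/\pi)/2}B(2)<0.99$. Thus $\sum_vI(v)\ge I_0-N^{O(1)}0.99^NP$. Since $P=(2\pi eM/N)^{N/2}$, the proposition follows.
\end{proof}

If $u\in\Lambda$ and $Q(u)=-M<0$, then $K=\Lambda\cap u^\perp$ is even and positive definite of rank $n+1$. The index of $K+\ZZ u$ in $\Lambda$ divides $M$, so $\det K\le4M$. If $h_x(u)>0$ and $Y\in K$ satisfies $Q(Y)=M$, then $u\pm Y$ are isotropic, and their heights are positive with sum $2h_x(u)$.

\begin{corollary}\label{CorUpper}
We have $m(x)\le\sqrt{2n}$ for all $x\in\HH$. Hence $\delta(\alpha)\le\sqrt{2n}$ for all irrational $\alpha\in S^n$.
\end{corollary}
\begin{proof}
We may assume $m(x)>1$. Apply Proposition~\ref{PropCover}(a) with $\lambda=100$ and center $1.4\sqrt n\,x$. This gives $u\in\Lambda$ with $\lvert u_+\rvert\le0.95\sqrt n$ and $1.39\sqrt n\le h_x(u)\le1.41\sqrt n$. Then $1.02n\le M\le2n$, so a suitable $Y$ exists. One of $u\pm Y$ has height at most $h_x(u)$.
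\end{proof}

\subsection{Counting isotropic vectors}
\begin{proposition}\label{PropCount}
Let $A$ be fixed and large, and let $m(x)>1$. There is $h\in[A\sqrt n,3A\sqrt n]$ such that at least $(h/\rho)^ne^{-O(n/A^3)}$ isotropic vectors of $\Lambda$ have height in $[h-1/n,h]$.
\end{proposition}
\begin{proof}
Put $r=A\sqrt n$ and $H=\sqrt2\,r$. Apply Proposition~\ref{PropCover}(b) with $\lambda=A^3$ and center $Hx$. Each lattice point $u$ so obtained satisfies $\lvert h_x(u)-H\rvert\le r/A^3$ and $(1-3/A^3)r^2\le-Q(u)\le3r^2$. By Proposition~\ref{PropRep} there are at least $(r/\rho)^{2n}e^{-O(n/A^3)}$ distinct pairs $(v,v')=(u+Y,u-Y)$.

At the cost of a polynomial factor, we may keep only pairs whose heights lie in fixed intervals $[h-1/n,h]$ and $[h'-1/n,h']$ with $h\ge h'$. Then $h+h'=2H(1+O(A^{-3}))$ and $r\le h\le3r$. With $h''=\max(h',H/2)$ we have $hh''\le2r^2(1+O(A^{-3}))$.

Given $v$, the vector $v'$ lies in $v+2\Lambda$ and satisfies $\|v'-h'x\|_{x,1}\le h''+1$. By \eqref{EqBall} there are at most $(h''/2\rho)^ne^{O(n/A^3)}$ possibilities for it. Dividing gives the required number of vectors $v$.
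\end{proof}

\section{Admissible chains and Hall's ray}\label{SecHall}
In this section we prove Theorem~\ref{ThmMain}(a). We first build many geodesics along which $m$ is at least $(1-o(1))\rho$. We then insert excursions into a cusp whose depth is prescribed exactly. To control this depth, the paths are drawn inside hyperplanes.

\subsection{A contracting function}
Define $R$ by $\omega_{n-1}R^{n-2}=n^{-30}$, so that $R=\rho\,(1+O(\frac{\log n}n))$. Put $T=\log n$ and
\[
\chi(h)=(R/h)^{n-2}\min\{1,(n^2/h)^6\},\qquad\Phi(x)=\sum_{v\in\CCC}\chi(h_x(v)).
\]
The series converges and is $\Gamma$-invariant. The function $\log\Phi$ is $(n+4)$-Lipschitz, and $\Phi(x)<1$ implies $m(x)>R$.

\begin{lemma}\label{LemAverage}
Let $\Phi(x)<1$, let $\nu\perp x$ be a unit vector, and let $\theta$ be uniform among the unit vectors orthogonal to $x$ and $\nu$. For $0\le t\le3T$,
\[
\EE\,\Phi(\exp_x(t\theta))\le4e^{-t}\Phi(x)+n^{-5}.
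\]
\end{lemma}
\begin{proof}
The height of $v\in\CCC$ is multiplied by $\cosh t-\langle\theta,b\rangle\sinh t$ for some unit vector $b\perp x$. By convexity, for $a>0$ the mean of the $(-a)$-th power of this factor is greatest when $b\perp\nu$. It is then the spherical function $\varphi_a(t)=\EE(\cosh t-\theta_1\sinh t)^{-a}$ of hyperbolic $n$-space. The functional equation $\varphi_a=\varphi_{n-1-a}$ gives
\[
\varphi_{n-2}=\varphi_1\le\frac{\EE(1-\lvert\theta_1\rvert)^{-1}}{\cosh t}\le4e^{-t},\qquad\varphi_{n+4}=\varphi_{-5}\le e^{5t}\le n^{15}.
\]
Use the first bound for the terms with $h_x(v)\le n^2$, and the second for the others.

It remains to bound the sum of the latter terms at $x$. By Proposition~\ref{PropCover}(a), the Voronoi cells of $\Lambda$ for $\|\cdot\|_{x,1}$ have radius less than $\sqrt n$. So for $h\ge n^2$ the number of $v\in\CCC$ of height at most $h$ is at most
\[
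\tfrac12\omega_{n+1}(h+\sqrt n)^{n+1}(h+2\sqrt n)\le\omega_{n-1}h^{n+2}.
\]
Partial summation shows that these terms have sum $O(n^{-21})$.
\end{proof}

\subsection{Edges and chains}
\begin{definition}
An \emph{edge} is a triple $e=(x,\theta,\nu)$, where $x\in\HH$ and $\theta,\nu$ are orthonormal vectors of $x^\perp$. Its \emph{tail}, \emph{midpoint} and \emph{head} are $x$, $\exp_x(T\theta)$ and $x'=\exp_x(2T\theta)$. They lie in the hyperplane $\nu^\perp$. The \emph{reverse} $\bar e$ is the edge from $x'$ to $x$ with the same $\nu$. A \emph{successor} of $e$ is an edge $(x',\theta',\nu)$. It is \emph{random} if $\theta'$ is uniformly distributed.

Let $c(e,e')$ be the maximum of $\Phi$ on the segment joining the midpoints of $e$ and $e'$. Write $e\to e'$ if
\[
\dd(\text{head }e,\text{tail }e')<1,\qquad\dd(\text{tail }e,\text{head }e')>4T-2,\qquad c(e,e')<1 .
\]
A sequence $e_0\to e_1\to\cdots$ is a \emph{chain}. An edge $e$ is \emph{admissible} if $\Phi(\text{head }e)<n^{-3}$ and $\EE\,c(e,e')<1/20$ for a random successor $e'$.
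\end{definition}

Admissibility and the relation $\to$ are open and $\Gamma$-invariant conditions. Also, $e\to e'$ is equivalent to $\bar e'\to\bar e$.

\begin{lemma}\label{LemStep}
Let $e$ be admissible and let $e'$ be a random successor. With probability at least $3/4$, the edge $e'$ is admissible and $e\to e'$.
\end{lemma}
\begin{proof}
Let $x$ be the head of $e$. The two segments make an angle of at least $\pi/3$ at $x$ with probability $1-O(1/n)$, and then the distance conditions hold. The probability that $c(e,e')\ge1$ is less than $1/20$. By Lemma~\ref{LemAverage}, the probability that $\Phi(\text{head }e')\ge n^{-3}$ is $O(n^{-2})$.

Let $e''$ be a random successor of $e'$. Divide the segment joining their midpoints into $\lceil2nT\rceil$ equal parts. By the Lipschitz property, $c(e',e'')$ is at most a constant times the sum of $\Phi$ over the division points. Each division point lies in $\nu^\perp$ within $3T$ of $x$, and its law is invariant under the rotations fixing $x$ and $\nu$. Lemma~\ref{LemAverage} therefore gives $\EE\,c(e',e'')=O(n^{-2}\log n)$, where the mean is over both edges. Markov's inequality finishes the proof.
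\end{proof}

Say that $e'$ is \emph{reachable} from $e$ if there is a chain $e\to\cdots\to e'$ of admissible edges with at least one step. The next lemma allows a chain to turn back.

\begin{lemma}\label{LemReturn}
If $e$ is admissible, there is a finite chain from $e$ to $g\bar e$ for some $g\in\Gamma$.
\end{lemma}
\begin{proof}
Let $\mu$ be the finite measure on the edges modulo $\Gamma$ induced by Haar measure. It is obtained by choosing $(x,\nu)$ invariantly and then $\theta$ uniformly. Reversal is an involution commuting with all isometries, so it preserves $\mu$.

Let $S$ be the set of $\Gamma$-translates of the edges reachable from $e$. It is open and nonempty. Let $S'$ be the open set of all successors of members of $S$. Lemma~\ref{LemStep} gives $\mu(S\cap S')\ge\frac34\mu(S')$. The reverse of an edge is one of its successors, so $\bar S\subset S'$, and $\mu(\bar S)=\mu(S)\ge\frac34\mu(S')$. Hence $S$ contains some edge $f$ together with $\bar f$. Follow a chain from $e$ to a translate of $f$. Then follow the appropriate translate of the reverse of a chain from $e$ to a translate of $\bar f$.
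\end{proof}

\subsection{An excursion of prescribed depth}
Let $z=(0,\dots,0,1,1)\in\CCC$ and $z'=\frac12(0,\dots,0,-1,1)$. Identify $\RR^n$ with the span of the first $n$ coordinates of $V$. The map
\[
(\xi,y)\mapsto y^{-1}\bigl(z'+\xi+\tfrac12\lvert\xi\rvert^2z\bigr)+\tfrac12yz
\]
identifies the upper half-space with $\HH$. The height of $z$ at $(\xi,y)$ is $1/y$. Any other $v\in\CCC$ is determined by the positive integer $j=-\langle v,z\rangle$ and by its component $p\in\ZZ^n$. Its height is
\begin{equation}\label{EqHalfSpace}
\frac{\lvert j\xi-p\rvert^2+j^2y^2}{2jy}\ge\max\{\lvert j\xi-p\rvert,\ jy/2\}.
\end{equation}

Fix $0<\delta\le R$, and let $\Pi$ be the hyperplane $\xi_1=1/\delta$. Let $\iota\in\Gamma$ be the reflection $\xi_1\mapsto-\xi_1$. If $\xi\neq\infty$ is a boundary point of $\Pi$, the least height of $z$ on the geodesic from $\xi$ to $\iota\xi$ is exactly $\delta$.

For such a point $\xi^0$, let $e_0$ be the vertical edge from $(\xi^0,n^{-1})$ to $(\xi^0,n^{-3})$, with $\nu$ normal to $\Pi$. We call the segment joining the midpoints of $e_0$ and $\iota e_0$ the \emph{bridge}.

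\begin{lemma}\label{LemBridge}
One can choose $\xi^0$ so that $e_0$ is admissible and every $v\in\CCC\setminus\{z\}$ has height greater than $R$ on the bridge.
\end{lemma}
\begin{proof}
Let $\Phi^*$ be $\Phi$ without the term $z$. Fix $\xi_1$ and $y$, and let $(\xi_2,\dots,\xi_n)$ be uniform in a unit cube. On averaging, the sum over $p_2,\dots,p_n$ unfolds to an integral over $\RR^{n-1}$. The right side of \eqref{EqHalfSpace} can be at most $h$ for no more than $(2h/y)(2h+1)$ pairs $(j,p_1)$. Therefore
\[
\EE\,\Phi^*(\xi,y)\le\int_0^\infty\frac{2h}{y}(2h+1)\,\omega_{n-1}h^{n-1}\lvert\chi'(h)\rvert\,dh=O(n^{-23}/y).
\]
Choose $\xi^0$ at random in this way. Its horizontal translations carry along the bridge, the edge $e_0$ and its successors, so the estimate applies to each of their points.

On the bridge, $1/y$ is a multiple of the hyperbolic cosine of arc length and is at most $n^2$. Its sum over points spaced $1/n$ apart is $O(n^3)$. So the maximum of $\Phi^*$ on the bridge has mean $O(n^{-20})$. The points that occur in the definition of admissibility of $e_0$ have $n^{-4}\le y\le n^{-2}$. There the term $z$ is negligible and $\EE\,\Phi=O(n^{-19})$. Subdividing segments as in Lemma~\ref{LemStep}, we find that both conclusions hold with probability $1-o(1)$.
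\end{proof}

By Lemma~\ref{LemStep}, we can fix an infinite chain $e_0\to e_1\to\cdots$ of admissible edges, each a successor of the one before. It lies in $\Pi$.

\subsection{Proof of Theorem~\ref{ThmMain}(a)}
We recall two standard facts, whose constants do not depend on the dimension (see \cite[Chapter 5]{GH} and \cite[\S2.1]{PP}).
\begin{itemize}
\item[(H1)] Let $T$ be large. Suppose that $\dd(x_i,x_{i+1})\ge T$ and
\[
\dd(x_{i-1},x_{i+1})\ge\dd(x_{i-1},x_i)+\dd(x_i,x_{i+1})-20
\]
for all $i$. Then the $x_i$ converge to a boundary point. They lie within $O(1)$ of the ray from $x_0$ to that point, in their natural order.
\item[(H2)] Suppose that two segments have their endpoints within $O(1)$ of each other. A point of one segment at distance at least $t$ from its ends is within $O(e^{-t})$ of the other.
\end{itemize}
By (H1), the chain $(e_k)$ converges to a boundary point $\xi\ne\infty$ of $\Pi$.

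\smallskip
\emph{Step 1: a random sequence of edges.}
Admissible edges form a relatively compact set modulo $\Gamma$. So for each $k$ there is a finite set $\mathcal F_k$ of edges reachable from $e_k$ with the following property: every edge reachable from $e_k$ has its endpoints within $1/n$ of those of a translate of a member of $\mathcal F_k$. For each $f\in\mathcal F_k$, fix a chain from $f$ to a translate of $\bar e_k$. One exists by Lemma~\ref{LemReturn}, followed by the reverse of a chain from $e_k$ to $f$.

We proceed in stages $k=1,2,\dots$, starting with $g_1=1$. Stage $k$ consists of:
\begin{itemize}
\item the edges $g_ke_0,\dots,g_ke_k$;
\item $N_k$ consecutive random successors, each conditioned on the event in Lemma~\ref{LemStep}, the last of which is then replaced by a nearby translate of some $f\in\mathcal F_k$;
\item the same translate of the chain fixed for $f$, which ends at some $g\bar e_k$;
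\item the edges $g\bar e_{k-1},\dots,g\bar e_0$.
\end{itemize}
We then put $g_{k+1}=g\iota$. Thus consecutive stages are joined by a translate of the bridge. Apart from the random edges, stage $k$ has length at most some $\ell_k$, including all gaps between edges. Choose $N_k\ge k(\ell_1+\dots+\ell_{k+1})$.

\smallskip
\emph{Step 2: the approximation constant.}
List the tails of all the edges, together with the head of the last edge of each stage. These points satisfy the hypothesis of (H1). Within a stage this follows from the definition of $\to$. Between stages it holds because the endpoints of $\bar e_0$ and $\iota e_0$ lie, in order, within distance $1$ of the geodesic from $\xi^0$ to $\iota\xi^0$, and are at least $T$ apart. Let $\alpha$ be the limit point, and consider the ray to $\alpha$ from the first point $x_0$.

By (H2), this ray passes within $O(1/n)$ of every midpoint, in order. By convexity it stays within $O(1/n)$ of the segments joining consecutive midpoints. After the first midpoint, therefore, every vector of $\CCC$ has height at least
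\[
R'=R\,(1-O(1/n)),
\]
except for $gz$ while the ray follows the translate of the bridge by $g$.

Translate the ray by $g^{-1}$, where $g$ is the element ending stage $k$. It then passes within $O(1)$ of both $e_k$ and $\iota e_k$. As $k\to\infty$ these translates converge to the geodesic from $\xi$ to $\iota\xi$. The least height of $z$ on them is attained along the bridge, by convexity, and tends to $\delta$. Lemma~\ref{LemDani} now gives $\delta(\alpha)=\delta$ whenever $\delta\le R'$.

\smallskip
\emph{Step 3: the dimension.}
Let $\zeta\in S^n$ and let $s$ be large. Suppose that $\alpha$ is within angle $e^{-s}$ of $\zeta$, as seen from $x_0$. Then all the listed points within distance $s$ of $x_0$ lie within $O(1)$ of the ray to $\zeta$. By the choice of $N_k$, the same is true of the ends of the first $(1-o(1))s/2T$ random edges, where $o(1)$ refers to $s\to\infty$.

Given the past, a random edge has both ends within $O(1)$ of a prescribed geodesic only if its direction lies in one of two caps of radius $O(e^{-2T})$ in an $(n-1)$-sphere. This has conditional probability at most $(C_1e^{-2T})^{n-1}$, with $C_1$ absolute. The mass distribution principle, applied to the law of $\alpha$, gives
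\[
\dim_H\{\alpha\mid\delta(\alpha)=\delta\}\ge(n-1)\Bigl(1-\frac{\log C_1}{2T}\Bigr).
\]
Since $T=\log n$, this completes the proof. \qed

\section{Beyond the threshold}\label{SecBeyond}
The horoballs $\{x\mid h_x(v)\le(1+\epsilon)\rho\}$ have enough volume to block almost every ray, but they may fail to do so if they cluster. We measure the clustering near $x$ by
\[
E(x)=\sum_{\substack{w\in\Lambda,\ \lvert h_x(w)\rvert\le1\\0\le Q(w)\le4\rho^2}}\Bigl(1-\frac{Q(w)}{4\rho^2}\Bigr)^{n/2}.
\]
We show that almost all rays are blocked when $E$ is small, and that a majorant of $E$ decreases along almost all rays when it is large.

We use L\'evy's inequality \cite{Led} in the following form. There are absolute constants $C,c>0$ such that subsets $S,S'$ of the unit $n$-sphere at distance $a$ satisfy
\begin{equation}\label{EqLevy}
\sigma(S)\sigma(S')\le Ce^{-cna^2}.
\end{equation}

\subsection{Shadows of horoballs}
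\begin{proposition}\label{PropShadow}
Let $0<\epsilon<1$, and let $A$ be large in terms of $\epsilon$. There is $c>0$ with the following property. If $m(x)>1$ and $E(x)\le e^{n/A^3}$, then for some $\tau$ with $A\le e^\tau\le25A$,
\[
\sigma\{\theta\mid m(\exp_x(\tau\theta))>(1+\epsilon)\rho\}\le e^{-cn}.
\]
\end{proposition}
\begin{proof}
Let $Z$ be the set of isotropic vectors in Proposition~\ref{PropCount}, with heights in $[h-1/n,h]$. Define $\tau$ by $\cosh\tau=h/\rho$. Let $X(\theta)$ be the number of $v\in Z$ of height at most $\rho$ at $\exp_x(\tau\theta)$. Each $v$ is counted on a cap of angular radius at least $\arcsin(\rho/h)$. A cap of radius $\phi\le\pi/2$ has measure between $n^{-1}\sin^n\phi$ and $\sin^n\phi$. Hence $\EE X\ge e^{-O(n/A^3)}$.

For $v,v'\in Z$ put $w=v'-v$, $k=Q(w)\ge0$ and $u=(v+v')/2$, so that $Q(u)=-k/4$. If both $v$ and $v'$ are counted at $\theta$, then $u$ has height at most $\rho$ at $\exp_x(\tau\theta)$. The angle $\phi$ between $\theta$ and $u_+$ is then acute, and the least height of $u$ on the ray is $(k/4+\lvert u_+\rvert^2\sin^2\phi)^{1/2}$. So $k\le4\rho^2$, and the set of such $\theta$ has measure at most
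\[
(\rho^2-k/4)^{n/2}\,\lvert u_+\rvert^{-n}.
\]
Put $r^2=h^2-k/4$. Then $\lvert u_+\rvert=r+O(1/n)$. For a given $w$, the vector $u$ lies in $w/2+\Lambda$ and satisfies $\|u-hx\|_{x,1}\le r+1$. By \eqref{EqBall} there are at most $(r/\rho)^ne^{O(n/A^3)}$ choices for it. Summing over $w$ gives
\[
\EE X^2\le e^{O(n/A^3)}E(x).
\]
By the Cauchy--Schwarz inequality, $\sigma\{X>0\}\ge e^{-O(n/A^3)}$.

Moving $\theta$ by $a=\epsilon/30A$ moves $\exp_x(\tau\theta)$ by at most $a\sinh\tau\le\log(1+\epsilon)$. So the set in the proposition is at distance at least $a$ from $\{X>0\}$. For large $A$, the number $a^2$ exceeds any given multiple of $A^{-3}$, and \eqref{EqLevy} gives the result.
\end{proof}

\subsection{A contracting majorant}
\begin{proposition}\label{PropMajorant}
For each $\beta>0$ there is $C_0\ge1$ such that, for all large $n$, there is a continuous function $F$ on $\HH$ with $\inf F>0$ and the following properties.
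\begin{enumerate}
\item $E\le e^{\beta n}F$.
\item If $\dd(x,x')\le1$, then $F(x')\le C_0F(x)$.
\item If $t\ge1$ is fixed, $n$ is large in terms of $t$, and $m(x)>1$, then
\[
\int F(\exp_x(t\theta))\,d\sigma(\theta)\le C_0e^{-t}F(x)+e^{3\beta n}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\kappa$ as in \eqref{EqSmallBall}, and take $D\ge1$ with $B(2\pi D)<e^{\beta/2}$. Then take $\gamma>0$ small in terms of $\beta$ and $D$. On Euclidean $\RR^d$ let
\[
\psi(\eta)=e^{-\gamma^2\lvert\eta\rvert^2}\min\{1,(\rho/\lvert\eta\rvert)^{(1-2\gamma)n}\},\qquad(\psi*\psi)(v)=W(\lvert v\rvert^2).
\]
Put $N_x(v)=\|v\|^2_{x,\sqrt\gamma}=Q(v)+(1+\gamma)h_x(v)^2$ and define
\[
F(x)=\sum_{v\in\Lambda}W(N_x(v))\ge W(0).
\]

\smallskip
\emph{Step 1: three properties of $W$.} We claim that
\begin{itemize}
\item[(W1)] $W(b)\le e^{\beta n}\min\{1,(\rho^2/b)^{(n+4)/2}\}$;
\item[(W2)] $W(b)e^{\gamma^2b/2}$ is nonincreasing;
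\item[(W3)] $W(b)b^{(1-3\gamma)n/2}$ is nondecreasing on $[0,Dn]$.
\end{itemize}

Let $\psi_1(\eta)=\min\{1,(\rho/\lvert\eta\rvert)^{n+4}\}$. Then $\int\psi_1\le n^{O(1)}$, and $\psi\le e^{\beta n/3}\psi_1$ when $\gamma$ is small. If $\lvert v-\eta\rvert\ge\lvert v\rvert/2$, we have $\psi_1(v-\eta)\le(2\rho/\lvert v\rvert)^4(\rho/\lvert v-\eta\rvert)^n$. Since $\lvert\eta\rvert^{-n}$ is the Newtonian kernel of $\RR^d$, Newton's theorem and the symmetry $\eta\leftrightarrow v-\eta$ give
\[
(\psi_1*\psi_1)(v)\le32\,(\rho/\lvert v\rvert)^{n+4}\int\psi_1 .
\]
Together with $\psi_1*\psi_1\le\int\psi_1$, this proves (W1).

The function $e^{\gamma^2\lvert v\rvert^2/2}W(\lvert v\rvert^2)$ is a positive mixture of integrals
\[
\int e^{-2\gamma^2\lvert\eta\rvert^2}1_{B_1}(\eta+v/2)\,1_{B_2}(\eta-v/2)\,d\eta,
\]
where $B_1$ and $B_2$ are centered balls. Each is even in $v$, and log-concave by Pr\'ekopa's theorem. This proves (W2).

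For (W3), rescale the variable of integration in $(\psi*\psi)(sv)$ and differentiate at $s=1$. The logarithmic derivative is at least
\[
d-2(1-2\gamma)n-4\gamma^2\,\EE\lvert\eta\rvert^2,
\]
where $\eta$ has density proportional to $\psi(\eta)\psi(v-\eta)$. Suppose $\lvert v\rvert^2\le Dn$ and $\gamma\le1/8$. The ball $\lvert\eta\rvert\le\rho$ shows that $W(\lvert v\rvert^2)\ge c(D)^n$. For $\lvert\eta\rvert\ge2\lvert v\rvert+2\rho$ the integrand is at most $(2\rho^2/\lvert\eta\rvert^2)^{3n/4}$. Hence $\EE\lvert\eta\rvert^2\le C(D)n$. For small $\gamma$ the derivative is thus at least $-(1-3\gamma)n$, which is (W3).

\smallskip
\emph{Step 2: proof of \textup{(a)}.}
A vector $w$ occurring in $E(x)$ has $N_x(w)\le Q(w)+2$. The $N_x$-balls of radius $\rho+1$ about $0$ and $w$ share a cylinder of length $1$ and squared radius $\rho^2-Q(w)/4+1$. On the ball of radius $\rho+1$ we have $\psi\ge e^{-\beta n/3}$. So $W(N_x(w))\ge e^{-2\beta n/3}\omega_{n+1}(\rho^2-Q(w)/4)^{n/2}$, and (a) follows.

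\smallskip
\emph{Step 3: proof of \textup{(b)}.}
Let $\psi_x$ be $\psi$ transported to $(V,N_x)$. The volume form of $N_x$ does not depend on $x$, and
\[
F(x)=\int_{V/\Lambda}\Bigl(\sum_{v\in\Lambda}\psi_x(\eta+v)\Bigr)^2d\eta .
\]
Let $U$ be a plane through $0$, $x$ and $x'$. Write $\eta=\eta_1+\eta_2$ with $\eta_1\in U$ and $\eta_2\in U^\perp$. This decomposition is orthogonal for both $N_x$ and $N_{x'}$. The two forms agree on $U^\perp$, and $N_{x'}\ge\gamma e^{-2}N_x$ on $U$. As a function of $\lvert\eta\rvert^2$, the slope of $-\log\psi$ lies between $\gamma^2$ and $\gamma^2+\pi e<9$. Therefore, with $c=\gamma^3e^{-2}$,
\[
\psi_{x'}(\eta)\le\psi_x(\eta_2)e^{-cN_x(\eta_1)},\qquad\psi_x(\eta)\ge\psi_x(\eta_2)e^{-9N_x(\eta_1)}.
\]
It follows that $\psi_{x'}$ is at most the convolution of $\psi_x$ with a Gaussian measure on $U$ whose mass depends only on $\gamma$. Minkowski's inequality in $L^2(V/\Lambda)$ gives (b).

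\smallskip
\emph{Step 4: proof of \textup{(c)}.}
Let $x'=\exp_x(t\theta)$ and fix $v\in\Lambda$. Let $h,r,a$ be the values of $h_x(v)$, $\lvert v_+\rvert$, $N_x(v)$, and let $h',r',a'$ be the corresponding values at $x'$. Then
\[
h'=h\cosh t-r\theta_1\sinh t,\qquad a'-a=(1+\gamma)(r'^2-r^2)=(1+\gamma)(h'^2-h^2),
\]
where $\theta_1$ is the component of $\theta$ along $v_+$. It has density at most $\sqrt n\,(1-\theta_1^2)^{(n-2)/2}$. The part of $v$ orthogonal to $x$ and $\theta$ is also orthogonal to $x'$, so $r'^2\ge r^2(1-\theta_1^2)$. When $a'\le a$, the formula $a=(1+\gamma)r^2-\gamma Q(v)$ and the inequality $a\ge r^2$, with their analogues at $x'$, give
\begin{equation}\label{EqRatio}
a/a'\le(r/r')^{2(1+\gamma)}\qquad\text{and}\qquad a/a'\le(1+\gamma)(r/r')^2 .
\end{equation}
We divide the vectors into three classes.

First suppose $a\le Dn$ and $r^2\ge\kappa n$. The density of $h'$ is at most a constant times $e^{-t}\min\{1,r'/r\}^{n-2}$, where the constant depends only on $\kappa$. If $\lvert h'\rvert\ge\lvert h\rvert$, then (W2) gives $W(a')/W(a)\le e^{-\gamma^2(h'^2-h^2)/2}$. If $\lvert h'\rvert\le\lvert h\rvert$, then (W3) and \eqref{EqRatio} give
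\[
\frac{W(a')}{W(a)}\Bigl(\frac{r'}r\Bigr)^{n-2}\le\Bigl(\frac{r'}r\Bigr)^{\gamma n}\le e^{-\gamma(h^2-h'^2)/2D}.
\]
Since $\lvert h'^2-h^2\rvert\ge(\lvert h'\rvert-\lvert h\rvert)^2$, integration over $h'$ yields $\EE\,W(a')\le C_0e^{-t}W(a)$, with $C_0$ independent of $t$ and $n$.

Next suppose $a\le Dn$ and $r^2<\kappa n$. Then $h=O(\sqrt n)$, and by \eqref{EqSmallBall} there are $O(\sqrt n\,e^{\beta n})$ such vectors. By (W1) they contribute $O(\sqrt n\,e^{2\beta n})$.

Finally suppose $a>Dn$. We have $a/a'=O(1)$, and \eqref{EqRatio} gives $a/a'\le(1+\gamma)/(1-\theta_1^2)$. (If $r=0$ then $a'\ge a$.) So (W1) gives
\[
\EE\,W(a')\le O(\sqrt n)\,e^{\beta n}(1+\gamma)^{n/2}(\rho^2/a)^{(n+4)/2}.
\]
By \eqref{EqBall} and partial summation, the sum of the last factor over this class is $O(n^3e^{\beta n/2})$. The last two classes together contribute at most $e^{3\beta n}$, which proves (c).
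\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}(b)}
It is enough to treat the set where $\delta(\alpha)>(1+4\epsilon)\rho$, with $0<\epsilon<1/4$. Choose $A$ large in terms of $\epsilon$. Put $\beta=1/(5A^3)$, and take $F$ and $C_0$ from Proposition~\ref{PropMajorant}. Then choose $t$ large in terms of $\epsilon$, $A$ and $C_0$.

\smallskip
\emph{Step 1: regular directions.}
Let $m(x)>1$. Call a direction $\theta$ at $x$ \emph{regular} if at least one of the following holds:
\begin{itemize}
\item[(R1)] $m(\exp_x(\tau\theta))\le(1+\epsilon)\rho$ for some $\tau$ with $A\le e^\tau\le25A$;
\item[(R2)] $F(\exp_x(t\theta))\le F(x)/2$.
\end{itemize}
We claim that the irregular directions have measure at most $e^{-c_1n}$, with $c_1>0$ independent of $x$ and $n$.

If $F(x)\le e^{4\beta n}$, then $E(x)\le e^{n/A^3}$ and Proposition~\ref{PropShadow} applies. Otherwise, by Proposition~\ref{PropMajorant}(c), the mean of $F(\exp_x(t\theta))$ is at most $F(x)/4C_0$. So $F(\exp_x(t\theta))\le F(x)/2C_0$ on a set of measure at least $1/2$. By Proposition~\ref{PropMajorant}(b), condition (R2) holds on the $e^{-t}$-neighborhood of this set. The claim follows from \eqref{EqLevy}.

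\smallskip
\emph{Step 2: a random walk.}
We work in the upper half-space. By Lemma~\ref{LemDani}, our set is covered by countably many bounded sets $S\subset\RR^n$, each with a number $y_0>0$ such that
\[
m(\xi,y)\ge(1+4\epsilon)\rho\qquad\text{for }\xi\in S,\ 0<y\le y_0 .
\]
Fix one such $S$. For an integer $J\ge1$, let $S_J$ be its neighborhood of radius $\epsilon y_0e^{-tJ}/10$. If $\xi\in S_J$, then $m\ge(1+3\epsilon)\rho$ on the vertical segment
\[
I(\xi)=\{(\xi,y)\mid y_0e^{-tJ}\le y\le y_0\}.
\]

Choose $\xi^0$ uniformly in a ball containing the $3y_0$-neighborhood of $S$, and put $x_0=(\xi^0,y_0)$. Given $x_j=(\xi^j,y_j)$, choose $\theta_j$ uniformly in the downward hemisphere at $x_j$, and put $x_{j+1}=\exp_{x_j}(t\theta_j)$. Then $y_je^{-t}\le y_{j+1}\le2y_je^{-t}$. The displacement $\xi^J-\xi^0$ is independent of $\xi^0$ and has length at most $2y_0$. Hence the probability that $\xi^J\in S_J$ is a fixed multiple of the volume of $S_J$.

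Suppose $\xi^J\in S_J$, and let $j<J$. The ray from $x_j$ in the direction $\theta_j$ ends within $Cy_je^{-t}$ of $\xi^J$, where $C$ denotes absolute constants. So for $0\le\tau\le t$, the point $\exp_{x_j}(\tau\theta_j)$ is within hyperbolic distance $C(e^{-\tau}+e^{\tau-t})$ of $I(\xi^J)$. For $\tau=0$ this shows that $m(x_j)>1$. For $A\le e^\tau\le25A$ the distance is less than $\epsilon/2$, by the choice of $A$ and $t$. Hence (R1) fails at every step.

Every regular step therefore halves $F$, while any step multiplies $F$ by at most $C_0^{t+1}$. Since $\inf F>0$ and $F(x_0)$ is bounded, at least $c_2J$ of the steps are irregular once $J$ is large. Here $c_2>0$ depends only on $C_0$ and $t$.

\smallskip
\emph{Step 3: conclusion.}
Given the past, the probability that $m(x_j)>1$ and $\theta_j$ is irregular is at most $2e^{-c_1n}$. Summing over the possible sets of irregular steps, we find for large $n$ and large $J$ that
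\[
\mathbb P(\xi^J\in S_J)\le2^J(2e^{-c_1n})^{c_2J}\le e^{-c_1c_2nJ/2}.
\]
So the upper box dimension of $S$ is at most $(1-c_1c_2/2t)\,n$. Stereographic projection preserves Hausdorff dimension, and the proof is complete. \qed

\end{document}
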